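\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\pdim}{\dim_{\mathrm P}}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1, Restated.}\itshape}{\par\medskip}

\begin{document}

\title{The dimension of projections of arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
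Let $E \subseteq \R^n$ and let $\pi_V$ be the orthogonal projection onto an $m$-plane $V$. For analytic $E$, the Falconer--Howroyd theorem states that the packing dimension of $\pi_V(E)$ has the same value for almost every $V$, and identifies that value. We use effective methods to prove, in ZFC, that the theorem holds for every set $E$. The same argument extends the Kaufman-type bound on the exceptional planes, and Xiao's formula for fractional Brownian images, to all sets. For Hausdorff dimension the corresponding statement is false under the continuum hypothesis. We show that a typical projection nevertheless falls short of Marstrand's value by at most $\pdim E-\hdim E$. Under the continuum hypothesis this is sharp whenever $\hdim E\geq m$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $0<m<n$ be integers, let $G(n,m)$ be the Grassmannian of $m$-dimensional subspaces of $\R^n$ with its invariant probability measure, and let $\pi_V$ be the orthogonal projection onto $V\in G(n,m)$. We write $\hdim$ and $\pdim$ for Hausdorff and packing dimension. By the theorem of Marstrand \cite{Marstrand} and Mattila \cite{Mattila75}, every analytic set $E\subseteq\R^n$ satisfies
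\begin{equation}\label{eq:marstrand}
\hdim \pi_V(E)=\min\{\hdim E,m\}\qquad\text{for almost every }V.
\end{equation}
The hypothesis on $E$ matters. Assuming the continuum hypothesis (CH), Davies \cite{Davies} built a planar set of Hausdorff dimension $1$ whose projections all have Hausdorff dimension $0$.

For packing dimension, the right-hand side of \eqref{eq:marstrand} is replaced by a dimension profile. A dyadic cube of side $2^{-t}$ is said to have \textbf{level $t$}, and logarithms are to base $2$.

\begin{defn}\label{defn:profile}
For $s>0$, $r\in\N$ and a nonempty bounded set $F\subset\R^n$, let $N_r^s(F)$ be the least value of $\sum_i 2^{s(r-t_i)}$ over all covers of $F$ by dyadic cubes of levels $t_i\in\{0,\dots,r\}$. The \textbf{$s$-dimensional packing profile} of a nonempty set $E\subseteq\R^n$ is
\[
\Dim_s E:=\inf\Big\{\sup_i\,\limsup_{r\to\infty}\frac{\log N_r^s(F_i)}{r}\,:\,E\subseteq\bigcup_{i\in\N}F_i,\ F_i\text{ bounded}\Big\}.
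\]
\end{defn}

This agrees with the usual definition by capacities; see \S\ref{ss:capacity}.

\begin{thm}[Falconer--Howroyd \cite{FH97}, Howroyd \cite{Howroyd}]\label{thm:FH}
If $E\subseteq\R^n$ is analytic, then $\pdim\pi_V(E)=\Dim_mE$ for almost every $V\in G(n,m)$.
\end{thm}

The proofs of Theorem \ref{thm:FH} pass to a suitable compact subset of $E$, or to a measure carried by $E$. An arbitrary set need have neither, which raises the following question.

\begin{ques}\label{q:main}
Does the Falconer--Howroyd theorem hold for every subset of $\R^n$?
\end{ques}

The best result known to us is due to N.~Lutz and Stull \cite{LS24} for $m=1$ and to Orponen \cite{Orponen} in general: every set $E$ satisfies
\begin{equation}\label{eq:LS}
\pdim\pi_V(E)\geq\min\{\hdim E,m\}\qquad\text{for almost every }V.
\end{equation}
This bound is vacuous when $\hdim E=0$, and it leaves open whether $\pdim\pi_V(E)$ is almost everywhere constant.

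\subsection{Packing dimension of projections}

Our main result answers Question \ref{q:main} affirmatively, with no set-theoretic assumption.

\begin{thm}\label{thm:main}
Let $E\subseteq\R^n$ be any nonempty set. Then $\pdim\pi_V(E)\leq\Dim_mE$ for every $V\in G(n,m)$, with equality for almost every $V$. Moreover, for $0<s\leq m$,
\begin{equation}\label{eq:exceptional}
\hdim\big\{V\in G(n,m):\pdim\pi_V(E)<\Dim_sE\big\}\leq m(n-m)-(m-s).
\end{equation}
\end{thm}

For Borel sets, \eqref{eq:exceptional} is a theorem of Falconer \cite{Falconer}. Since $\Dim_mE\geq\min\{\hdim E,m\}$, Theorem \ref{thm:main} contains \eqref{eq:LS}. It also gives the following bound, which was proved for analytic sets in \cite{FH96} and is sharp already for compact sets.

\begin{cor}\label{cor:FH96}
For every nonempty $E\subseteq\R^n$ and almost every $V\in G(n,m)$,
\[
\pdim\pi_V(E)\geq\frac{\pdim E}{1+\big(\frac1m-\frac1n\big)\pdim E}.
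\]
\end{cor}

The proof does not use linearity. In particular, it extends Xiao's formula \cite{Xiao,KX} from analytic sets to all sets.

\begin{thm}\label{thm:fbm}
Let $n,m\geq1$ be arbitrary and let $\mathcal B:\R^n\to\R^m$ be fractional Brownian motion of index $\alpha\in(0,1)$. For every nonempty $E\subseteq\R^n$, almost surely $\pdim\mathcal B(E)=\alpha^{-1}\Dim_{\alpha m}E$.
\end{thm}

\subsection{Hausdorff dimension of projections}

The same papers \cite{LS24,Orponen} prove that \eqref{eq:marstrand} holds for every set with $\hdim E=\pdim E$. Our second result interpolates between that theorem and Davies' example.

\begin{thm}\label{thm:hausdorff}
For every nonempty $E\subseteq\R^n$ and almost every $V\in G(n,m)$,
\[
\hdim\pi_V(E)\geq\min\{\hdim E,m\}-(\pdim E-\hdim E).
\]
\end{thm}

When $\hdim E\geq m$, no better bound in terms of these two dimensions is provable in ZFC.

\begin{prop}\label{prop:sharp}
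Assume CH. Let $m\leq d\leq D\leq n$ with $D-d\leq m$. There is a set $E\subset\R^n$ with $\hdim E=d$ and $\pdim E=D$ such that, for every $V\in G(n,m)$,
\[
\hdim\pi_V(E)\leq m-(D-d)\qquad\text{and}\qquad\mathcal H^m(\pi_V(E))=0.
\]
\end{prop}

The case $d=D>m$ shows that equality of the two dimensions does not secure the other half of Marstrand's theorem, that typical projections have positive measure. We do not determine the optimal form of Theorem \ref{thm:hausdorff} for $\hdim E<m$.

\section{Background on projections without regularity}

\subsection{History and context}

J\"arvenp\"a\"a \cite{Jarvenpaa} showed that packing dimension can drop under almost all projections of a compact set. Falconer and Howroyd found first the largest possible drop \cite{FH96} and then the exact almost sure value \cite{FH97}. Falconer \cite{Falconer} later recast the theory in terms of capacities and bounded the exceptional sets.

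The study of arbitrary sets was revived by the point-to-set principle of J.~Lutz and N.~Lutz \cite{LL}, which has no measurability hypothesis. Following \cite{LS24}, Stull \cite{Stull} isolated the class of sets with \emph{optimal oracles}. This class contains the analytic sets and the sets with equal Hausdorff and packing dimension, and its planar members satisfy \eqref{eq:marstrand}. Fiedler and Jing \cite{FJ} recently treated projections of such sets onto $m$-planes, with an exceptional set estimate. Under CH there are sets without optimal oracles \cite{Stull}, so this approach does not reach all sets.

Our starting point is the work of Bushling and Fiedler \cite{BF} on extending line segments in the plane. They determine the complexity of a typical point of the line $y=ax+b$ at each precision $r$ by cutting $[1,r]$ at a minimizer $c_r$ of $K_t(a,b)-t$. Their upper and lower bounds meet at
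\begin{equation}\label{eq:BF}
K_r(x,ax+b)\approx r+K_{c_r}(a,b)+(r-c_r).
\end{equation}
Because \eqref{eq:BF} holds one precision at a time, it gives information about packing dimension. Now $ax+b$ is a projection of $(a,b)$ in a direction determined by $x$, and we show in Proposition \ref{prop:pts-profile} that the quantity $K_{c_r}+(r-c_r)$ is exactly the pointwise form of the packing profile.

The difficulty in applying this idea to Question \ref{q:main} is the order of choices. In \cite{BF} the parameter $x$ is chosen after $(a,b)$, so it can be taken independent of $(a,b)$. Here the plane $V$ comes first, then an oracle adapted to $\pi_V(E)$, and only then a point of $E$. That point may be correlated with $V$, and Davies' example exploits this. Lutz and Stull obtain \eqref{eq:LS} by working at precisions where the complexity of the point is as small as $\hdim E$ permits, since no oracle can lower it further there. Those precisions do not detect the profile. Our substitute is Proposition \ref{prop:stable}, which produces independence at precisions where the profile is nearly attained.

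\subsection{Profiles and capacities}\label{ss:capacity}

In \cite{Falconer}, the profile is defined as in Definition \ref{defn:profile} but with $N_r^s(F)$ replaced by the capacity $C_r^s(F)$. This is the reciprocal of the least energy
\[
e(\mu)=\iint\min\big\{1,(2^{r}|x-y|)^{-s}\big\}\,d\mu(x)\,d\mu(y)
\]
of a probability measure on $\overline F$. The two definitions agree because
\[
r^{-1}N_r^s(F)\lesssim C_r^s(F)\lesssim N_r^s(F).
\]
Indeed, half of the mass of $\mu$ lies on points of potential at most $2e(\mu)$, and a closed cube of level $t\leq r$ containing such a point has mass $\lesssim e(\mu)2^{s(r-t)}$. Summing over a cover gives the second inequality. For the first, Frostman's construction gives a probability measure on $F$ with $\mu(Q)\lesssim2^{s(r-t)}/N_r^s(F)$ for all cubes $Q$ of level $t\leq r$. Its energy is $\lesssim r/N_r^s(F)$.

\section{Preliminaries on effective methods}

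\subsection{Basic definitions}

An \textbf{oracle} is a set $A\subseteq\{0,1\}^*$, and $K^A(u)$ is the prefix-free Kolmogorov complexity of a finite object $u$ relative to $A$. At most $2^k$ objects satisfy $K^A(u)\leq k$. Countably many oracles can be joined into one. If $B$ computes $A$, then $K^B\leq K^A+O(1)$.

Let $Q_r(x)$ be the half-open dyadic cube of level $r$ that contains $x\in\R^n$, and put
\[
K_r^A(x):=K^A(Q_r(x)).
\]
This differs by $O(\log r)$ from the definition by rational approximations \cite{LS20}. For $t\leq r$,
\begin{equation}\label{eq:growth}
K_t^A(x)-O(\log r)\leq K_r^A(x)\leq K_t^A(x)+n(r-t)+O(\log r).
\end{equation}
The \textbf{effective dimensions} of $x$ are
\[
\dim^A(x):=\liminf_{r\to\infty}\frac{K_r^A(x)}r,\qquad\Dim^A(x):=\limsup_{r\to\infty}\frac{K_r^A(x)}r.
\]
Motivated by \eqref{eq:BF}, we also define, for $s>0$,
\[
P_{r,s}^A(x):=\min_{0\leq t\leq r}\big\{K_t^A(x)+s(r-t)\big\},\qquad\Dim_s^A(x):=\limsup_{r\to\infty}\frac{P_{r,s}^A(x)}r.
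\]
Implicit constants may depend on everything that is fixed before $r\to\infty$.

\subsection{Some useful results}

\begin{thm}[Point-to-set principle \cite{LL}]\label{thm:pts}
Every nonempty $E\subseteq\R^n$ satisfies
\[
\hdim E=\min_A\,\sup_{x\in E}\,\dim^A(x)\qquad\text{and}\qquad\pdim E=\min_A\,\sup_{x\in E}\,\Dim^A(x).
\]
\end{thm}

An oracle attaining one of these minima is a \textbf{Hausdorff oracle} or a \textbf{packing oracle} for $E$.

Most of our upper bounds on complexity are two-part codes of the following kind. Suppose that, for each $r$, each of $r^{O(1)}$ indices $i$ and each finite object $u$, we are given a list $L(r,i,u)$ of at most $2^{O(r)}$ cubes. The lists need not be computable. We say that $B$ \textbf{knows} them if it computes the map $(r,i,u)\mapsto L(r,i,u)$, and some oracle always does. A member $Q$ of a list is described by $r$, $i$, $u$ and its position, so
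\begin{equation}\label{eq:list}
K^B(Q)\leq K^B(u)+\log|L(r,i,u)|+O(\log r).
\end{equation}
When the lists do not depend on $u$, the first term is omitted.

We also need a standard pigeonholing; compare \cite{Bourgain}. Given $J,r\geq1$, the \textbf{checkpoints} are $t_j:=\lfloor jr/J\rfloor$ for $0\leq j\leq J$. Let $X$ be a nonempty family of level-$r$ cubes in $[0,1)^n$, and let $|X|_t$ be the number of level-$t$ cubes that contain a member of $X$. We call $X$ \textbf{uniform} if, for each checkpoint $t$, each of these cubes contains between $|X|/(2|X|_t)$ and $2|X|/|X|_t$ members of $X$.

\begin{lem}\label{lem:uniform}
Fix an oracle $A$ and $J\geq1$. For each $r\geq2$, the level-$r$ cubes in $[0,1)^n$ can be partitioned into a collection $\mathcal X_{r,J}$ of $r^{O(1)}$ uniform families, so that
\begin{equation}\label{eq:size}
\log|X|\leq K^A(Q)\qquad\text{whenever }Q\in X\in\mathcal X_{r,J}.
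\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be a nonempty family of level-$r$ cubes. For $j=J-1,\dots,0$ in turn, sort the cubes of level $t_j$ that contain surviving members of $Y$ by the integer part of the logarithm of the number of these members. Keep only the class that contains the most members. Later steps keep or discard cubes of level $t_j$ whole, so the outcome is a uniform family of size at least $(nr+1)^{-J}|Y|$.

Remove this family and repeat. Since $|Y|\leq2^{nr}$, we exhaust $Y$ in at most $(nr+1)^{J+1}$ rounds. Apply this to $Y=\{Q:K^A(Q)=k\}$ for each of the $O(r)$ possible values of $k$, and note that $|Y|\leq2^k$.
\end{proof}

\section{Packing dimension of projections}

\subsection{A point-to-set principle for profiles}

\begin{prop}\label{prop:pts-profile}
For every nonempty $E\subseteq\R^n$ and $s>0$,
\[
\Dim_sE=\min_A\,\sup_{x\in E}\,\Dim_s^A(x).
\]
\end{prop}

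\begin{proof}
Let $\sigma>\Dim_sE$. Cover $E$ by bounded sets $F_i$, each satisfying $N_r^s(F_i)\leq2^{\sigma r}$ for large $r$. Let $A$ know, for all $i$, $r$ and $t$, the level-$t$ cubes of an optimal cover of $F_i$. For large $r$ there are at most $2^{\sigma r-s(r-t)}$ of them. A point $x\in F_i$ lies in one of these cubes for some $t\leq r$, so \eqref{eq:list} gives $P_{r,s}^A(x)\leq\sigma r+O(\log r)$. Joining such oracles as $\sigma\downarrow\Dim_sE$, we obtain one whose supremum is at most $\Dim_sE$.

Conversely, suppose $\Dim_s^A(x)<\sigma$ for all $x\in E$. Then $E$ is the union of the sets
\[
F_i=\{x\in E:|x|\leq i\text{ and }P_{r,s}^A(x)\leq\sigma r\text{ for all }r\geq i\}.
\]
For $r\geq i$, the set $F_i$ is covered by the cubes $Q$ of levels $t\leq r$ with $K^A(Q)\leq\sigma r-s(r-t)$. Hence $N_r^s(F_i)\leq(r+1)2^{\sigma r}$, and $\Dim_sE\leq\sigma$.
\end{proof}

\subsection{Choosing the oracle}

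Suppose $A$ attains the minimum in Proposition \ref{prop:pts-profile}. A stronger oracle cannot lower the profile of every point of $E$, but it may still lower $K_r(x)$ considerably, since $P_{r,s}(x)$ sees only the complexity at a minimizer. We prevent this by optimizing the profile together with a small multiple of $K_r(x)$.

\begin{prop}\label{prop:stable}
Let $E\subseteq\R^n$ be nonempty and let $s>0$. There is an oracle $A$ with the following property. For every oracle $B$ that computes $A$ and every $\eps>0$, there is a point $x\in E$ such that, for infinitely many $r$,
\begin{equation}\label{eq:stable}
P_{r,s}^B(x)\geq(\Dim_sE-\eps)r\qquad\text{and}\qquad K_r^A(x)-K_r^B(x)\leq\eps r.
\end{equation}
\end{prop}

\begin{proof}
For $\tau\in\{1,\frac12,\frac13,\dots\}$ and an oracle $C$, put
\[
\Psi_\tau^C(x):=\limsup_{r\to\infty}\frac{P_{r,s}^C(x)+\tau K_r^C(x)}r,\qquad\psi_\tau:=\inf_C\,\sup_{x\in E}\,\Psi_\tau^C(x).
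\]
Then $\psi_\tau$ is finite, and $\psi_\tau\geq\Dim_sE$ by Proposition \ref{prop:pts-profile}. Choose $A_\tau$ with $\sup_{x\in E}\Psi_\tau^{A_\tau}(x)<\psi_\tau+\tau^2$, and let $A$ be the join of the $A_\tau$.

Let $B$ compute $A$, and fix $\tau$. By the definition of $\psi_\tau$, some $x\in E$ has $\Psi_\tau^B(x)>\psi_\tau-\tau^2$. We also have $\Psi_\tau^A(x)<\psi_\tau+\tau^2$. So for infinitely many $r$,
\begin{align}
P_{r,s}^B(x)+\tau K_r^B(x)&>(\psi_\tau-\tau^2)r,\label{eq:psiB}\\
P_{r,s}^A(x)+\tau K_r^A(x)&<(\psi_\tau+\tau^2)r.\label{eq:psiA}
\end{align}
Subtracting \eqref{eq:psiB} from \eqref{eq:psiA} and using $P_{r,s}^B(x)\leq P_{r,s}^A(x)+O(1)$ gives
\[
K_r^A(x)-K_r^B(x)\leq2\tau r+O(1).
\]
Since $K_r^B(x)\leq nr+O(\log r)$, inequality \eqref{eq:psiB} also gives
\[
P_{r,s}^B(x)\geq(\Dim_sE-\tau^2-n\tau)r-O(\log r).
\]
Taking $\tau$ small in terms of $\eps$ and $n$ proves \eqref{eq:stable}.
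\end{proof}

An optimal oracle in the sense of \cite{Stull} is required to give the second inequality in \eqref{eq:stable} for all large $r$. Asking for it only along a sequence of precisions is what makes the existence of $A$ unconditional.

\subsection{Transversal families}

We prove one statement that covers both projections and Brownian images. Fix $\alpha\in(0,1]$ and a measurable space $\Omega$. For $\omega\in\Omega$, let $\Pi_\omega:[0,1)^n\to\R^k$ be a map that is $\beta$-H\"older for every $\beta<\alpha$. Assume that $\omega\mapsto\Pi_\omega(a)$ is measurable for each $a$. Call a finite measure $\gamma$ on $\Omega$ \textbf{$s$-transversal} if
\begin{equation}\label{eq:transversal}
\gamma\big\{\omega:|\Pi_\omega(a)-\Pi_\omega(b)|\leq\delta^\alpha\big\}\lesssim\Big(\frac{\delta}{|a-b|}\Big)^s
\end{equation}
uniformly in $\delta>0$ and $a\neq b$.

\begin{thm}\label{thm:general}
Let $E\subseteq[0,1)^n$ be any nonempty set.
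\begin{enumerate}
\item[\textbf{a.}] If the range of $\Pi_\omega$ lies in an $m$-plane, then $\alpha\pdim\Pi_\omega(E)\leq\Dim_{\alpha m}E$.
\item[\textbf{b.}] For each $s>0$ there is a measurable set $W\subseteq\Omega$, null for every $s$-transversal measure, such that $\alpha\pdim\Pi_\omega(E)\geq\Dim_sE$ for all $\omega\notin W$.
\end{enumerate}
\end{thm}

As in \cite{BF}, the proof matches an upper bound and a lower bound at a single precision. The upper bound describes the point up to the minimizer and its image from there on. The lower bound counts, in the manner of Kaufman \cite{Kaufman}, the competing points with the same image.

\begin{proof}
Precision $r$ in the domain corresponds to precision $\rho:=\lfloor\alpha r\rfloor$ in the range. Every large integer has this form.

\step{Upper bound for arbitrary $\omega$:} Let $B$ attain the minimum in Proposition \ref{prop:pts-profile} for $s=\alpha m$. Enlarge it so that it knows, for each $r$ and each cube $Q$ of level $t\leq r$, the level-$\rho$ cubes that meet $\Pi_\omega(Q)$. For any $\beta<\alpha$, there are $\lesssim2^{m(\alpha r-\beta t)}$ of these. By \eqref{eq:list},
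\[
K_\rho^B(\Pi_\omega x)\leq K_t^B(x)+\alpha m(r-t)+m(\alpha-\beta)r+O(\log r).
\]
Take $t$ to be a minimizer, divide by $r$, and let $r\to\infty$ and then $\beta\to\alpha$. We get $\alpha\Dim^B(\Pi_\omega x)\leq\Dim_{\alpha m}^B(x)$ for each $x\in E$. Part \textbf{a} now follows from Theorem \ref{thm:pts}.

\step{The exceptional set:} Let $A$ be given by Proposition \ref{prop:stable}, and form the collections $\mathcal X_{r,J}$ of Lemma \ref{lem:uniform}. For $X\in\mathcal X_{r,J}$ put
\[
p(X):=\min_{0\leq j\leq J}\big\{\log|X|_{t_j}+s(r-t_j)\big\}.
\]
The choice $j=J$ shows that $|X|2^{-p(X)}\geq1$. Let $a_Q$ be the center of a cube $Q$. Given $\omega$, call $Q,Q'\in X$ \textbf{neighbors} if
\[
|\Pi_\omega(a_Q)-\Pi_\omega(a_{Q'})|\leq2^{-\alpha(1-1/J)r}.
\]
Call $Q$ \textbf{crowded} if it has more than $2^{(2s+2)r/J}|X|2^{-p(X)}$ neighbors. Let $W$ be the set of $\omega$ for which there is a $J$ such that, for infinitely many $r$, some $X\in\mathcal X_{r,J}$ has more than $2^{-r/J}|X|$ crowded members. This set is measurable.

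Let $\gamma$ be $s$-transversal, and fix $Q\in X$. Only $O(1)$ members of $X$ have centers within $2^{-r}$ of $a_Q$. For any other member $Q'$, let $j\geq1$ be least with $|a_Q-a_{Q'}|>2^{-t_j}$. Then $|a_Q-a_{Q'}|\leq\sqrt n\,2^{-t_{j-1}}$, so by uniformity each $j$ accounts for $\lesssim|X|/|X|_{t_{j-1}}$ members. By \eqref{eq:transversal}, each of them is a neighbor of $Q$ on a set of measure
\[
\lesssim\big(2^{-r+r/J}\,2^{t_j}\big)^s\lesssim2^{2sr/J}\,2^{-s(r-t_{j-1})}.
\]
Summing over $j$, the integral of the number of neighbors of $Q$ is $\lesssim2^{2sr/J}|X|2^{-p(X)}$. By Markov's inequality, $Q$ is crowded on a set of measure $\lesssim2^{-2r/J}$. By Markov's inequality again, $X$ has more than $2^{-r/J}|X|$ crowded members on a set of measure $\lesssim2^{-r/J}$. Since $|\mathcal X_{r,J}|=r^{O(1)}$, the Borel--Cantelli lemma gives $\gamma(W)=0$.

\step{Lower bound for $\omega\notin W$:} Let $B$ compute $A$ and a packing oracle for $\Pi_\omega(E)$. Let it also know the following lists, for all $J$, $r$ and $X\in\mathcal X_{r,J}$:
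\begin{enumerate}
\item[(i)] for each checkpoint $t$, the level-$t$ cubes that contain a member of $X$;
\item[(ii)] the crowded members of $X$;
\item[(iii)] for each level-$\rho$ cube $q\subset\R^k$, the uncrowded members of $X$ whose images meet $q$.
\end{enumerate}
Fix $J$. Apply Proposition \ref{prop:stable} with $\eps=1/(2J)$ to obtain $x\in E$, and let $r$ be a large precision satisfying \eqref{eq:stable}. Let $X\in\mathcal X_{r,J}$ be the family that contains $Q_r(x)$. From (i) and \eqref{eq:list} we have $K_t^B(x)\leq\log|X|_t+O(\log r)$ at each checkpoint, so
\begin{equation}\label{eq:pX}
p(X)\geq P_{r,s}^B(x)-O(\log r).
\end{equation}

If $Q_r(x)$ were crowded, then (ii), \eqref{eq:size} and the assumption $\omega\notin W$ would give
\[
K_r^B(x)\leq\log|X|-\frac rJ+O(\log r)\leq K_r^A(x)-\frac rJ+O(\log r).
\]
This contradicts \eqref{eq:stable} for large $r$. So $Q_r(x)$ belongs to the list (iii) for $q=Q_\rho(\Pi_\omega x)$.

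The map $\Pi_\omega$ is $\beta$-H\"older for some $\beta>\alpha(1-1/J)$. Hence, for large $r$, all members of this list are neighbors of the uncrowded cube $Q_r(x)$. Therefore
\[
K_r^B(x)\leq K_\rho^B(\Pi_\omega x)+\log|X|-p(X)+\frac{(2s+2)r}J+O(\log r).
\]
Combining this with \eqref{eq:size}, \eqref{eq:pX} and \eqref{eq:stable} gives
\begin{align*}
K_\rho^B(\Pi_\omega x)&\geq P_{r,s}^B(x)-\big(K_r^A(x)-K_r^B(x)\big)-\frac{(2s+2)r}J-O(\log r)\\
&\geq\Big(\Dim_sE-\frac{2s+3}J\Big)r-O(\log r).
\end{align*}
This holds for infinitely many $r$, and $B$ is a packing oracle for $\Pi_\omega(E)$. Thus
\[
\alpha\pdim\Pi_\omega(E)\geq\alpha\Dim^B(\Pi_\omega x)\geq\Dim_sE-\frac{2s+3}J.
\]
Letting $J\to\infty$ proves part \textbf{b}.
\end{proof}

\subsection{Projections and Brownian images}

Both $\pdim$ and $\Dim_s$ are countably stable and invariant under integer translations. In the two proofs below we may therefore assume that $E\subseteq[0,1)^n$.

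\begin{restated}{Theorem \ref{thm:main}}
Let $E\subseteq\R^n$ be any nonempty set. Then $\pdim\pi_V(E)\leq\Dim_mE$ for every $V$, with equality for almost every $V$, and \eqref{eq:exceptional} holds for $0<s\leq m$.
\end{restated}

\begin{proof}
Apply Theorem \ref{thm:general} with $\Omega=G(n,m)$, $\Pi_V=\pi_V$ and $\alpha=1$. Part \textbf{a} is the upper bound.

For $z\neq0$, the set $\{V:|\pi_Vz|\leq\delta\}$ lies within $O(\delta/|z|)$ of the submanifold $\{V:V\perp z\}$, which has codimension $m$. Consequently, a finite Borel measure that gives each ball of radius $\eta$ mass $\lesssim\eta^{m(n-m)-(m-s)}$ is $s$-transversal; see \cite[\S5.3]{Mattila15}. The invariant measure has this property with $s=m$, so equality holds almost everywhere.

For general $s$, the set in \eqref{eq:exceptional} is contained in the Borel set $W$ of part \textbf{b}. If $\hdim W>m(n-m)-(m-s)$, then Frostman's lemma puts a nonzero $s$-transversal measure on $W$. This is impossible.
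\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
Almost surely $\mathcal B$ is locally $\beta$-H\"older for every $\beta<\alpha$. The increment $\mathcal B(a)-\mathcal B(b)$ is $|a-b|^\alpha$ times a standard Gaussian vector in $\R^m$, so the law of $\mathcal B$ is $\alpha m$-transversal. Both parts of Theorem \ref{thm:general} apply with $s=\alpha m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FH96}]
Suppose $\Dim^A(x)>u>0$. For infinitely many $r$ we have $K_r^A(x)\geq ur$. For such $r$, put $R=\lceil r+(\frac1m-\frac1n)ur\rceil$. By \eqref{eq:growth}, up to errors $O(\log r)$,
\[
K_t^A(x)\geq\max\{0,\,ur-n(r-t)\}\quad(t\leq r),\qquad K_t^A(x)\geq ur\quad(r\leq t\leq R).
\]
In both ranges $K_t^A(x)+m(R-t)\geq ur-O(\log r)$. Hence
\[
\Dim_m^A(x)\geq\frac u{1+(\frac1m-\frac1n)u}.
\]
Now apply Theorem \ref{thm:pts}, Proposition \ref{prop:pts-profile} and Theorem \ref{thm:main}.
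\end{proof}

\section{Hausdorff dimension of projections}

\subsection{A bound at every precision}

Hausdorff dimension requires a lower bound at all large precisions, including those at which $K_r^A(x)-K_r^B(x)$ is large. If the counting argument above is adapted to this case, it loses that difference twice. We lose it only once by separating high and low frequencies, as in Guth, Solomon and Wang \cite{GSW}.

\begin{prop}\label{prop:high-low}
Fix an oracle $A$. For almost every $V\in G(n,m)$ there is an oracle $C$ such that, for every $B$ that computes $C$ and every $x\in[0,1)^n$,
\[
K_r^B(\pi_Vx)\geq P_{r,m}^B(x)-\big(K_r^A(x)-K_r^B(x)\big)-o(r).
\]
\end{prop}

\begin{proof}
Let $w$ be a radial function on $\R^m$ that is comparable to $(1+|y|)^{-m-1}$ and whose Fourier transform is supported in the unit ball. For example, convolve $(1+|y|)^{-m-1}$ with a nonzero, nonnegative radial Schwartz function having that Fourier support. Let $\varphi$ be a radial Schwartz function with $\widehat\varphi=1$ on the unit ball. We regard both as functions on $V$, and write $w_t(y)=2^{mt}w(2^ty)$ and $\varphi_t(y)=2^{mt}\varphi(2^ty)$.

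Form the collections $\mathcal X_{r,J}$ from $A$. For $X\in\mathcal X_{r,J}$, let $\mu$ be the uniform probability measure on the centers of its members, and set
\[
F_j:=w_{t_j}*\pi_V\mu\quad(0\leq j\leq J),\qquad H_j:=F_j-\varphi_{t_{j-1}}*F_j\quad(1\leq j\leq J).
\]
Then $F_0\lesssim1$. There are also constants $C_1,C_2\geq1$, depending only on $n$, $w$ and $\varphi$, such that
\begin{align}
F_j(y)&\leq C_1F_j(y')\qquad\text{if }|y-y'|\leq(\sqrt n+1)2^{-t_j},\label{eq:constant}\\
F_j&\leq C_2F_{j-1}+|H_j|.\label{eq:split}
\end{align}
The second inequality holds because $|\varphi_{t_{j-1}}|*w_{t_j}\lesssim w_{t_{j-1}}$.

\step{The high frequencies:} The Fourier transform of $H_j$ is supported in $\{\xi\in V:2^{t_{j-1}}\leq|\xi|\leq2^{t_j}\}$, where it is $O(|\widehat\mu(\xi)|)$. We use Plancherel's theorem and the identity $\int\!\int_Vg\,d\xi\,dV=c\int_{\R^n}g(\xi)|\xi|^{m-n}\,d\xi$. Every cube of level $t_j$ has $\mu$-mass at most $2/|X|_{t_j}$, so
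\[
\int\|H_j\|_2^2\,dV\lesssim2^{(m-n)t_{j-1}}\int_{|\xi|\leq2^{t_j}}|\widehat\mu|^2\lesssim\frac{2^{(m-n)t_{j-1}+nt_j}}{|X|_{t_j}}\lesssim\frac{2^{mt_j+nr/J}}{|X|_{t_j}}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $V$ has the following property: for each $J$, all large $r$, all $X\in\mathcal X_{r,J}$ and all $j$,
\begin{equation}\label{eq:L2}
\|H_j\|_2^2\leq2^{mt_j+(n+1)r/J}\big/|X|_{t_j}.
\end{equation}
Fix such a $V$.

\step{Counting heavy cubes:} For an integer $\lambda\geq0$, let
\[
U_{j,\lambda}:=\{y\in V:F_j(y)\geq2^\lambda\text{ and }|H_j(y)|\geq F_j(y)/2\}.
\]
This set is empty unless $\lambda=O(r)$. Call a level-$t_j$ cube \textbf{$(j,\lambda)$-heavy} if it contains a member of $X$ and the $2^{-t_j}$-neighborhood in $V$ of its projection lies in $U_{j,\lambda}$. By the definition of $F_j$, the total $\mu$-mass of these cubes is
\[
\lesssim\int_{U_{j,\lambda}}F_j\leq4\cdot2^{-\lambda}\|H_j\|_2^2.
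\]
Each of them has mass at least $1/(2|X|_{t_j})$. By \eqref{eq:L2}, their number is
\begin{equation}\label{eq:heavy}
\lesssim2^{mt_j-\lambda+(n+1)r/J}.
\end{equation}
Let $C$ know all the lists of heavy cubes. Let it also know, for each $X$ and each level-$r$ cube $q\subset\R^n$, the members of $X$ whose projections meet $q$.

\step{The density at $\pi_Vx$:} Fix $J$, $B$ and $x$, and let $r$ be large. Let $X\in\mathcal X_{r,J}$ contain $Q_r(x)$, and put $y_0=\pi_Vx$. We claim that
\begin{equation}\label{eq:density}
\log F_J(y_0)\leq mr-P_{r,m}^B(x)+\frac{(n+1)r}J+O(\log r).
\end{equation}
Since $P_{r,m}^B(x)\leq mr+O(1)$, this is clear if $F_J(y_0)\lesssim1$.

Put $C_3=2C_1^2C_2$. If $F_j(y_0)\leq C_3F_{j-1}(y_0)$ for every $j$, then $F_J(y_0)\lesssim1$. Otherwise, let $j$ be the largest index with $F_j(y_0)>C_3F_{j-1}(y_0)$. Then $F_J(y_0)\lesssim F_j(y_0)$, so we may assume $F_j(y_0)\geq C_1$. For $y$ within $(\sqrt n+1)2^{-t_j}$ of $y_0$, inequality \eqref{eq:constant} gives
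\[
F_j(y)\geq F_j(y_0)/C_1\geq2C_2F_{j-1}(y),
\]
and then \eqref{eq:split} gives $|H_j(y)|\geq F_j(y)/2$. So $Q_{t_j}(x)$ is $(j,\lambda)$-heavy for $\lambda=\lfloor\log(F_j(y_0)/C_1)\rfloor$. By \eqref{eq:heavy} and \eqref{eq:list},
\[
K_{t_j}^B(x)\leq mt_j-\log F_J(y_0)+\frac{(n+1)r}J+O(\log r).
\]
As $P_{r,m}^B(x)\leq K_{t_j}^B(x)+m(r-t_j)$, this proves \eqref{eq:density}.

\step{Recovering $x$ from its projection:} Each member of $X$ whose projection meets $Q_r(y_0)$ contributes $\gtrsim2^{mr}/|X|$ to $F_J(y_0)$. So there are $\lesssim|X|2^{-mr}F_J(y_0)$ such members, and $Q_r(x)$ is one of them. By \eqref{eq:list}, \eqref{eq:size} and \eqref{eq:density},
\[
K_r^B(x)\leq K_r^B(y_0)+K_r^A(x)-P_{r,m}^B(x)+\frac{(n+1)r}J+O(\log r).
\]
Since $J$ was arbitrary, the proposition follows.
\end{proof}

\begin{restated}{Theorem \ref{thm:hausdorff}}
For every nonempty $E\subseteq\R^n$ and almost every $V$,
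\[
\hdim\pi_V(E)\geq\min\{\hdim E,m\}-(\pdim E-\hdim E).
\]
\end{restated}

\begin{proof}
The intersections of $E$ with unit cubes have Hausdorff dimensions with supremum $\hdim E$, and packing dimensions at most $\pdim E$. So we may assume $E\subseteq[0,1)^n$. Write $d=\hdim E$ and $D=\pdim E$, and let $A$ be a packing oracle for $E$. Take $V$ and $C$ as in Proposition \ref{prop:high-low}, and let $B$ compute $C$ and a Hausdorff oracle for $\pi_V(E)$.

Given $\eps>0$, Theorem \ref{thm:pts} provides $x\in E$ with $\dim^B(x)>d-\eps$. For all large $r$,
\[
P_{r,m}^B(x)\geq\min\{d-\eps,m\}\,r-O(1),\qquad K_r^A(x)-K_r^B(x)\leq(D-d+2\eps)r.
\]
Hence
\[
\hdim\pi_V(E)\geq\dim^B(\pi_Vx)\geq\min\{d,m\}-(D-d)-3\eps.
\]
Let $\eps\to0$.
\end{proof}

\subsection{Sharpness under the continuum hypothesis}

The construction follows Davies' transfinite scheme \cite{Davies}. Each point is made complex relative to one oracle, and is placed at sparse scales near prescribed fibers of countably many projections.

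\begin{restated}{Proposition \ref{prop:sharp}}
Assume CH, and let $m\leq d\leq D\leq n$ with $D-d\leq m$. Some $E\subset\R^n$ has $\hdim E=d$ and $\pdim E=D$, while every $\pi_V(E)$ is $\mathcal H^m$-null and has Hausdorff dimension at most $m-(D-d)$.
\end{restated}

\begin{proof}
For $V\in G(n,m)$, take a basis of $V^\perp$ and a minor of maximal absolute value. This splits the coordinates as $x=(x',x'')\in\R^m\times\R^{n-m}$, so that $V^\perp=\{x'=M_Vx''\}$ and the entries of $M_V$ lie in $[-1,1]$. The map $L_Vx:=x'-M_Vx''$ has the same kernel as $\pi_V$, so it suffices to estimate $L_V(E)$.

Fix an integer $c\geq3$ with $2^c\geq4n$, and put $\theta=(D-d)/m\in[0,1]$. Let $r_k=k!$ and, for $k>c$,
\[
a_k=r_{k-1}+\big\lfloor(1-\theta)(r_k-r_{k-1}-k)\big\rfloor.
\]
Then $r_k-a_k\geq k$ and $a_k/r_k\to1-\theta$. For $\kappa\in[0,1]$, call a digit position $j$ \textbf{$\kappa$-free} if $\lfloor\kappa j\rfloor>\lfloor\kappa(j-1)\rfloor$.

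\step{Constructing one point:} Given planes $(V^k)_{k>c}$ and a stream of bits, we define the binary digits of a point $x\in[0,1]^n$. The first $r_c$ digits of each coordinate are zero. Stage $k>c$ fills the positions in $(r_{k-1},r_k]$ in two phases.

In positions $j\in(r_{k-1},a_k]$, all $n$ coordinates receive fresh bits from the stream if $j$ is $\frac Dn$-free, and zeros otherwise.

Next, split the coordinates according to $V=V^k$. The digits chosen so far determine a cube $Q'\times Q''$ of level $a_k$. Let $z'$ be the center of $Q'$ and $z''$ the lower corner of $Q''$. Choose $q\in2^{-a_k-c}\Z^m$ within $2^{-a_k-c}$ of $z'-M_Vz''$ in the supremum norm. In positions $j\in(a_k,r_k]$, the coordinates of $x''$ receive fresh bits if $j>a_k+c$ and $j$ is $\frac{D-m}{n-m}$-free, and zeros otherwise. Let $v$ be the resulting truncation of $x''$ to $r_k$ digits. Then
\[
\|q+M_Vv-z'\|_\infty\leq n2^{-a_k-c}\leq2^{-a_k-2},
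\]
so $q+M_Vv\in Q'$. We give $x'$ the digits of $q+M_Vv$ in positions $(a_k,r_k]$. Whatever the later digits are,
\begin{equation}\label{eq:fiber}
\|L_Vx-q\|_\infty\leq n2^{-r_k}.
\end{equation}

\step{The complexity of the point:} In stage $k$, fresh bits are used at rate $D$ per position in the first phase and $D-m$ in the second, with total error $O(k)$. The average rate over the stage is $D-m\theta=d$, and the faster phase comes first. So at least $dt-o(t)$ fresh bits are used in the first $t$ positions.

Let $B$ be any oracle, and take the stream to be Martin-L\"of random relative to $B$, $d$, $D$ and the sequence of coordinate splittings. Relative to these data, the bits used can be read off from $Q_t(x)$ and $O(1)$ further bits. Hence $\dim^B(x)\geq d$.

In the other direction, let $A$ compute $d$ and $D$. The first $t$ digits of $x$ are described by the splittings used so far, the fresh bits, and the digits of $x'$ in the second phases. This takes $Dt+o(t)$ bits, so $\Dim^A(x)\leq D$. Here $A$ does not depend on the planes or on the stream.

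\step{The set $E$:} By CH, list the planes as $(V_\xi)_{\xi<\omega_1}$ and the oracles as $(B_\xi)_{\xi<\omega_1}$. Construct $x_\xi$ as above with $B=B_\xi$, using a sequence $(V^k)$ in which every $V_\zeta$ with $\zeta\leq\xi$ occurs infinitely often. Put $E=\{x_\xi:\xi<\omega_1\}$. By Theorem \ref{thm:pts}, $\hdim E\geq d$ and $\pdim E\leq D$.

Fix $V$. By \eqref{eq:fiber}, all but countably many points of $L_V(E)$ lie in infinitely many of the sets
\[
G_k=\big(2^{-a_k-c}\Z^m\cap[-2n,2n]^m\big)+[-n2^{-r_k},n2^{-r_k}]^m.
\]
Each $G_k$ consists of $O(2^{ma_k})$ cubes of side $2n2^{-r_k}$. Since $r_k-a_k\geq k$ and $a_k/r_k\to1-\theta$, the set $\limsup_kG_k$ is Lebesgue null and has Hausdorff dimension at most $m(1-\theta)=m-(D-d)$. This proves the assertions about projections.

Finally, $\hdim E\geq m$, so Theorem \ref{thm:hausdorff} gives $\pdim E-\hdim E\geq D-d$. Together with $\hdim E\geq d$ and $\pdim E\leq D$, this forces $\hdim E=d$ and $\pdim E=D$.
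\end{proof}

\end{document}
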